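\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dP}{\mathrm{P}}
\DeclareMathOperator{\supp}{psupp}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the optimal rates for multi-reference alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandeira, Rigollet and Weed showed that the minimax rate for multi-reference alignment with bandwidth $s\ge2$, noise level $\sigma$ and $n$ samples is $\sigma^{2s-1}/\sqrt n$, and that a modified maximum likelihood estimator attains it up to a remainder of order $\sigma^{12s-11}\log n/n$. We give a short, self-contained proof for the same estimator. The likelihood ratio is linear in the moment tensors, so the estimator can be analyzed like least squares, with second moment bounds as the only probabilistic tool. The argument produces no remainder, which confirms a conjecture of those authors.
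\end{abstract}

\section{Introduction}

In many imaging problems, an object is seen only through noisy copies, each moved by an unknown element of a known group. When the noise is strong the copies cannot be aligned, and the number of them that is needed grows as a high power of the noise level. Bandeira, Rigollet and Weed \cite{BRW} determined this power for shifts of a periodic signal, a problem that serves as a model for cryo-electron microscopy. The aim of this paper is to prove their result by elementary means.

\subsection{Algebraically structured models}

Let $\cG$ be a compact subgroup of $\mathrm O(L)$ and let $\sigma$ be known. We observe independent copies $Y_1,\dots,Y_n$ of
\begin{equation}\label{eq:model}
Y=G\theta+\sigma\xi\,,
\end{equation}
where $G$ is Haar distributed on $\cG$ and $\xi\sim\cN(0,I_L)$ is independent of $G$. The law $\dP_\theta$ of $Y$ depends only on the orbit of $\theta\in\R^L$, so the loss is the orbit distance
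\[
\rho(\phi,\theta)=\min_{G\in\cG}\|\phi-G\theta\|\,.
\]
The \emph{moment tensors} of $\theta$ are $M_m(\theta)=\E[(G\theta)^{\otimes m}]$. With $\theta$ fixed, we write
\[
\Delta_m=\Delta_m(\phi)=M_m(\phi)-M_m(\theta)\,.
\]

\subsection{Prior work: The curvature approach}

The analysis of the maximum likelihood estimator (MLE) in \cite{BRW} rests on the curvature of the Kullback--Leibler divergence. The divergence is bounded below by moment tensors using hypercontractivity. The estimator is localized by chaining and peeling. A Taylor expansion, with matrix concentration for the empirical Hessian over a net, then gives the rate together with a remainder. The required curvature is verified by a case analysis that involves a compactness argument and a uniqueness theorem from \cite{KI93}.

Later work treats signals with full Fourier support \cite{PWBRS,DFZ}, sparse signals \cite{GMP}, and high-noise expansions of the likelihood \cite{FSWW,FLSWX}. Closest to our upper bound is the work of Balanov, Bendory and Edidin \cite{BBE}. They obtain the sample complexity of likelihood and moment estimators in general weak-signal models, over a compact parameter set and under stability and regularity hypotheses. For finite and nonparametric Gaussian mixtures, Hellinger rates for the MLE without superfluous logarithms were recently proved in \cite{HM,WL}. We are not aware of an earlier proof that removes the remainder in \cite{BRW}.

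\subsection{The linearization approach}

We never differentiate the likelihood. Let $u$ be the likelihood ratio of $\phi$ to $\theta$, minus one. The Hermite expansion writes $u$ as an inner product $\langle v,\Psi\rangle$ in a Hilbert space, where $v$ lists the tensors $\Delta_m$ and the feature map $\Psi$ does not depend on $\phi$. Moreover $\log(1+u)\le u-u^2/(4b)$ for a fixed weight $b$. The fluctuations of the right side are therefore controlled, for all $\phi$ at once, by the two sample means of $\Psi$ and $\Psi\otimes\Psi/b$. It suffices to bound their variances.

Several ingredients have earlier sources. Bounding the log-likelihood ratio of a mixture by a linear term minus a quadratic one is an idea of Gassiat \cite{Gas02}. That finitely many moments control all the others is central to the study of finite mixtures by Doss, Wu, Yang and Zhou \cite{DWYZ}. Hermite expansions of likelihood ratios are standard; see \cite{CL11,BRW} and, for the nonparametric MLE, \cite{HSW}. Invariant monomials in two Fourier coefficients are used in \cite{KI93,BRW,CCC}. Our lower bound follows \cite{BRW}, with the same hard pair of signals and the same $\chi^2$ computation. What we add is the way these ideas are combined in Section~\ref{sec:mle}, and a direct global inversion of the moments in Section~\ref{sec:upper}. No result of the papers just cited is used in the proofs.

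\subsection{Multi-reference alignment}

Let $L$ be odd, and let $\hat\theta_j=L^{-1/2}\sum_{l=1}^Le^{2\pi\ii jl/L}\theta_l$ for $|j|\le\lfloor L/2\rfloor$. In the \emph{phase shift model}, $\cG$ consists of the maps $G_z$, $|z|=1$, given by $\widehat{G_z\theta}_j=z^j\hat\theta_j$. Averaging over $z$ shows that the entries of $M_m(\theta)$ in the Fourier basis are
\begin{equation}\label{eq:entries}
\widehat{M_m(\theta)}_{j_1\dots j_m}=
\begin{cases}
\hat\theta_{j_1}\cdots\hat\theta_{j_m}&\text{if }j_1+\dots+j_m=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The Fourier transform is unitary, so every such entry of $\Delta_m$ has modulus at most $\|\Delta_m\|$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:mle} bounds the risk of the MLE for an arbitrary compact group. Section~\ref{sec:upper} applies this bound to phase shifts, and Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{app:hermite} verifies some standard facts about Gaussian mixtures. Appendix~\ref{app:supp} contains two comparisons with \cite{BRW} that the main proofs do not need.

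\subsection{Notation}

Tensors carry the entrywise inner product and the corresponding norm $\|\cdot\|$. We write $\gamma$ for the standard Gaussian measure on $\R^L$ and $D$ for the Kullback--Leibler divergence. The positive support of $\hat\theta$ is $\supp(\hat\theta)=\{j\ge1:\hat\theta_j\ne0\}$, and $V_S$ is the subspace of those $\phi\in\R^L$ with $\supp(\hat\phi)\subset S$. The constant $C$ may change from line to line, and never depends on $\theta$, $\phi$, $\sigma$ or $n$. Theorem numbers in \cite{BRW} refer to the arXiv version.

\section{Main results}\label{sec:main}

Fix absolute constants $c>1$ and $c_0>0$. For $0\le s\le\lfloor L/2\rfloor$, let $\cT_s$ be the set of $\theta\in\R^L$ such that
\[
c^{-1}\le\|\theta\|\le c\,,\qquad\supp(\hat\theta)\subset\{1,\dots,s\}\,,\qquad|\hat\theta_j|\ge c_0\ \text{ for all }j\in\supp(\hat\theta)\,.
\]
Put $k_s=(2s-1)\vee(s+1)$. The three theorems below concern the phase shift model, and hold for all $\sigma\ge1$ and $n\ge1$.

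\begin{theorem}\label{thm:lower}
Suppose $c_0\le c/2$. There is $c_1>0$, depending only on $c$, such that for $0\le s\le\lfloor L/2\rfloor$,
\[
\inf_{T_n}\sup_{\theta\in\cT_s}\E_\theta[\rho(T_n,\theta)]\ge c_1\Big(\frac{\sigma^{k_s}}{\sqrt n}\wedge\frac1{s+1}\Big)\,,
\]
where $T_n$ ranges over all estimators.
\end{theorem}

The \emph{modified MLE} $\check\theta_n$ of \cite{BRW} uses two independent samples of size $n$. From the first it computes
\[
\tilde S=\{j\ge1:Q_j\ge c_0^2/2\}\,,\qquad Q_j=\frac1n\sum_{i=1}^n|\widehat{(Y_i)}_j|^2-\sigma^2\,.
\]
It then maximizes the likelihood of the second sample over the whole subspace $V_{\tilde S}$. It does not require knowledge of $s$.

\begin{theorem}\label{thm:upper}
There is $C$, depending only on $L$, $c$ and $c_0$, such that for $2\le s\le\lfloor L/2\rfloor$,
\[
\sup_{\theta\in\cT_s}\E_\theta[\rho(\check\theta_n,\theta)]\le C\frac{\sigma^{2s-1}}{\sqrt n}\,.
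\]
\end{theorem}

\begin{theorem}\label{thm:small}
There is $C$, depending only on $c$ and $c_0$, such that for $s\in\{0,1\}$,
\[
\inf_{T_n}\sup_{\theta\in\cT_s}\E_\theta[\rho(T_n,\theta)]\le C\frac{\sigma^{s+1}}{\sqrt n}\,.
\]
\end{theorem}

These correspond to Theorems 1--3 of \cite{BRW}, with two differences. First, the upper bound there has an additional term $C\sigma^{12s-11}\log n/n$, whose dependence on $\sigma$ was conjectured to be an artifact of the proof. Theorem~\ref{thm:upper} shows that the whole term can be dropped.

Second, the lower bound there is written as $C(\sigma^{k_s}/\sqrt n\wedge1)$ with $C$ universal. Theorem~\ref{thm:lower} gives this bound with a universal constant when $\sigma^{k_s}/\sqrt n\le1/(s+1)$, and with the constant $c_1/(s+1)$ in general. This loss is unavoidable: Appendix~\ref{app:cutoff} shows that the cutoff $1$ is incompatible with a constant independent of $s$. The condition $c_0\le c/2$ says that $\cT_2$ contains signals with two positive frequencies. It is implicit in \cite{BRW}, whose test signals have coefficients of modulus $1/2$.

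\section{Maximum likelihood estimation}\label{sec:mle}

In this section $\cG$ is any compact subgroup of $\mathrm O(L)$, and we assume $\|\theta\|\le c$ and $\sigma\ge1$. Let $\tilde\theta_n$ be any measurable maximizer of the likelihood over a subspace $V\subset\R^L$.

\begin{theorem}\label{thm:mle}
Let $\theta\in V$ and $k\ge2$, and suppose that
\begin{equation}\label{eq:stable}
\rho(\phi,\theta)\le K\max_{1\le m\le k}\|\Delta_m(\phi)\|\qquad\text{for all }\phi\in V\,.
\end{equation}
Then $\E_\theta[\rho(\tilde\theta_n,\theta)]\le C\sigma^k/\sqrt n$, where $C$ depends only on $L$, $c$, $k$ and $K$.
\end{theorem}

We work with the rescaled observations $X_i=Y_i/\sigma$. Under the parameter $\phi$, their density with respect to $\gamma$ is
\[
f_\phi(x)=\E\exp\Big(\frac{x^\top G\phi}{\sigma}-\frac{\|\phi\|^2}{2\sigma^2}\Big)\,.
\]
In particular,
\begin{equation}\label{eq:logf}
\Big|\log f_\phi(x)+\frac{\|\phi\|^2}{2\sigma^2}\Big|\le\frac{\|x\|\|\phi\|}{\sigma}\,.
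\end{equation}
Let $P=f_\theta\gamma$ be the law of $X_1$, let $P_n$ be the empirical measure of the $X_i$, and write $Ph=\int h\,dP$. Since $\|X_1\|\le c+\|\xi\|$, every exponential moment $Pe^{r\|x\|}$ is bounded in terms of $r$, $L$ and $c$.

The \emph{Hermite tensors} are $H_m(x)=\E[(x+\ii\xi)^{\otimes m}]$. They are real because $\xi$ is symmetric. The following standard facts are checked in Appendix~\ref{app:hermite}.

\begin{lemma}\label{lem:facts}
For all $\phi,x\in\R^L$, $m\ge1$ and $r>0$,
\begin{gather}
\|\Delta_m\|\le mr^{m-1}\rho(\phi,\theta)\quad\text{and}\quad\|\Delta_m\|\le2r^m\qquad\text{if }\|\phi\|,\|\theta\|\le r\,,\label{eq:lip}\\
f_\phi-f_\theta=\sum_{m\ge1}\frac{\langle\Delta_m,H_m\rangle}{\sigma^mm!}\,,\qquad\int H_mf_\phi\,d\gamma=\frac{M_m(\phi)}{\sigma^m}\,,\label{eq:hermite}\\
\sum_{m\ge0}\frac{r^m}{m!}\|H_m(x)\|\le e^{r\|x\|}\,\E e^{r\|\xi\|}\,.\label{eq:growth}
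\end{gather}
\end{lemma}

We also need a crude bound on the size of the estimator. Set $R=4\sqrt{c^2+L}$.

\begin{lemma}\label{lem:crude}
Whether or not $\theta\in V$, we have $\p[\|\tilde\theta_n\|>R\sigma]\le1/n$ and $\E[\rho(\tilde\theta_n,\theta)^2]\le R^2\sigma^2$.
\end{lemma}

\begin{proof}
Let $N=\frac1n\sum_i\|X_i\|$. By \eqref{eq:logf}, $P_n\log f_\phi<0=P_n\log f_0$ whenever $\|\phi\|>2\sigma N$. So maximizers exist, and they satisfy $\|\tilde\theta_n\|\le2\sigma N$. Since $\E\|X_1\|^2\le(R/4)^2$, Chebyshev's inequality gives $\p[N>R/2]\le1/n$. The second claim follows from $\rho(\tilde\theta_n,\theta)\le2\sigma N+c$ and $\E N^2\le(R/4)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
Consider any $\phi\in V$ with $\|\phi\|\le R\sigma$, and put
\[
\delta=\max_{1\le m\le k}\sigma^{-m}\|\Delta_m\|\,,\qquad u=\frac{f_\phi}{f_\theta}-1\,,\qquad b(x)=e^{2R\|x\|+R^2}\,.
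\]
Then $\rho(\phi,\theta)\le K\sigma^k\delta$ by \eqref{eq:stable}, $\delta\le2R^k$ by \eqref{eq:lip}, and $1+u\le b$ by \eqref{eq:logf}.

\medskip\noindent\emph{Step 1: Linearization.} We first check that, with $C$ independent of $m$,
\begin{equation}\label{eq:allmoments}
\sigma^{-m}\|\Delta_m\|\le CR^m\delta\qquad\text{for all }m\ge1\,.
\end{equation}
This is clear for $m\le k$, so let $m>k$. If $\|\phi\|\le2c$, then \eqref{eq:lip} gives
\[
\|\Delta_m\|\le m(2c)^{m-1}K\sigma^k\delta\le KR^m\sigma^m\delta\,.
\]
If $\|\phi\|>2c$, then $\frac34\|\phi\|^2\le\|\phi\|^2-\|\theta\|^2=\tr\Delta_2\le\sqrt L\,\sigma^2\delta$, and hence
\[
\|\Delta_m\|\le2\|\phi\|^m\le2(R\sigma)^{m-2}\|\phi\|^2\le CR^m\sigma^m\delta\,.
\]

In the Hilbert space $\bigoplus_{m\ge1}(\R^L)^{\otimes m}$, define
\[
v=\Big(\frac{\Delta_m}{(2R\sigma)^m}\Big)_{m\ge1}\,,\qquad\Psi(x)=\Big(\frac{(2R)^mH_m(x)}{m!\,f_\theta(x)}\Big)_{m\ge1}\,.
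\]
Then $u=\langle v,\Psi\rangle$ by \eqref{eq:hermite}, $\|v\|\le C\delta$ by \eqref{eq:allmoments}, and $\|\Psi(x)\|\le Ce^{3R\|x\|}$ by \eqref{eq:logf} and \eqref{eq:growth}. The random variables
\[
W_1=\|(P_n-P)\Psi\|\,,\qquad W_2=\|(P_n-P)(\Psi\otimes\Psi/b)\|
\]
do not depend on $\phi$. Each is the norm of an average of $n$ independent centered vectors in a Hilbert space, so
\begin{equation}\label{eq:W}
\E W_1^2+\E W_2^2\le\frac{P\|\Psi\|^2+P\|\Psi\|^4}{n}\le\frac Cn\,.
\end{equation}

\medskip\noindent\emph{Step 2: The basic inequality.} For $t>0$,
\[
\log t\le2(\sqrt t-1)=(t-1)-\frac{(t-1)^2}{(1+\sqrt t)^2}\,.
\]
Hence $\log(1+u)\le u-u^2/(4b)$. Suppose that $\phi$ has likelihood at least that of $\theta$, that is, $P_n\log(1+u)\ge0$. Then $P_n(u^2/b)\le4P_nu$. Since $Pu=0$ and $u^2=\langle v\otimes v,\Psi\otimes\Psi\rangle$,
\[
P(u^2/b)\le4(P_n-P)u-(P_n-P)(u^2/b)\le4\|v\|W_1+\|v\|^2W_2\le C\delta(W_1+W_2)\,,
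\]
where the last step uses $\delta\le2R^k$. On the other hand, \eqref{eq:hermite} and the Cauchy--Schwarz inequality give, for $m\le k$,
\[
\sigma^{-2m}\|\Delta_m\|^2=\|P(uH_m)\|^2\le P(b\|H_m\|^2)\,P(u^2/b)\le C\,P(u^2/b)\,.
\]
Thus $\delta^2\le C\delta(W_1+W_2)$, and so
\begin{equation}\label{eq:pathwise}
\rho(\phi,\theta)\le K\sigma^k\delta\le C\sigma^k(W_1+W_2)\,.
\end{equation}

\medskip\noindent\emph{Step 3: Conclusion.} Step 2 is deterministic, so \eqref{eq:pathwise} applies to $\phi=\tilde\theta_n$ on the event $\|\tilde\theta_n\|\le R\sigma$. By \eqref{eq:W}, this event contributes at most $C\sigma^k/\sqrt n$ to the risk. By Lemma~\ref{lem:crude} and Cauchy--Schwarz, its complement contributes at most $R\sigma/\sqrt n$.
\end{proof}

\section{Minimax upper bounds}\label{sec:upper}

We return to the phase shift model. Fix $\theta\in\cT_s$ and let $S=\supp(\hat\theta)$. Constants in this section depend only on $L$, $c$ and $c_0$.

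\subsection{Fourier support estimation}

The statistic $Q_j$ has variance at most $C\sigma^4/n$. Its mean $|\hat\theta_j|^2$ is either $0$ or at least $c_0^2$. Chebyshev's inequality and a union bound give $\p[\tilde S\ne S]\le C\sigma^4/n$. A probability is at most its square root, so
\begin{equation}\label{eq:support}
\p[\tilde S\ne S]\le C\sigma^2/\sqrt n\,.
\end{equation}

\subsection{Constrained MLE}

It remains to verify \eqref{eq:stable} on $V_S$. The second moment determines the moduli of the Fourier coefficients, and B\'ezout's identity recovers their phases.

\begin{proposition}\label{prop:invert}
Let $2\le k\le L$, and suppose that $j+l\le k$ for all distinct $j,l\in S$. Then \eqref{eq:stable} holds on $V_S$, with $K$ depending only on $L$, $c$ and $c_0$.
\end{proposition}

\begin{proof}
Let $\phi\in V_S$ and $\eta=\max_{m\le k}\|\Delta_m\|$. For $j\in S$, choose $w_j$ of modulus one such that $\hat\phi_j$ is a nonnegative multiple of $w_j\hat\theta_j$. Define $\psi\in V_S$ by $\hat\psi_0=\hat\theta_0$ and $\hat\psi_j=w_j\hat\theta_j$ for $j\in S$. By \eqref{eq:entries}, $|\hat\phi_0-\hat\psi_0|\le\eta$ and
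\[
|\hat\phi_j-\hat\psi_j|=\frac{\big||\hat\phi_j|^2-|\hat\theta_j|^2\big|}{|\hat\phi_j|+|\hat\theta_j|}\le\frac\eta{c_0}\qquad(j\in S)\,.
\]
So $\|\phi-\psi\|\le C\eta$, and it suffices to show that $\rho(\psi,\theta)\le C\eta$. This is clear if $S$ is empty. It is also clear if $\eta\ge1$, because $\|\psi\|=\|\theta\|\le c$. Otherwise $\|\phi\|\le C$, and \eqref{eq:lip} applied to $\phi$ and $\psi$ gives $\|M_m(\psi)-M_m(\theta)\|\le C\eta$ for $m\le k$.

Let $g=\gcd S$. For distinct $j,l\in S$, the tuple made of $l/g$ copies of $j$ and $j/g$ copies of $-l$ has sum zero and length $m\le k$. The corresponding entry of $M_m(\theta)$ has modulus at least $c_0^m$, and that of $M_m(\psi)$ is $w_j^{l/g}w_l^{-j/g}$ times it. Therefore
\begin{equation}\label{eq:pairs}
|w_j^{l/g}-w_l^{j/g}|\le C\eta\qquad\text{for all }j,l\in S\,,
\end{equation}
the case $j=l$ being trivial. Choose integers $a_l$, depending only on $S$, with $\sum_{l\in S}a_ll=g$. Choose $z$ with $z^g=\prod_{l\in S}w_l^{a_l}$. For $j\in S$,
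\[
w_j=\prod_{l\in S}\big(w_j^{l/g}\big)^{a_l}\,,\qquad z^j=\prod_{l\in S}\big(w_l^{j/g}\big)^{a_l}\,.
\]
All factors have modulus one, so \eqref{eq:pairs} gives $|w_j-z^j|\le C\eta\sum_l|a_l|$. There are only finitely many sets $S$, and we conclude that $\|\psi-G_z\theta\|\le C\eta$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:upper} and~\ref{thm:small}}

Let $s\ge2$. Distinct elements of $S$ sum to at most $2s-1$, so Proposition~\ref{prop:invert} applies with $k=2s-1$. Condition on the first sample. If $\tilde S=S$, the conditional risk of $\check\theta_n$ is at most $C\sigma^{2s-1}/\sqrt n$ by Theorem~\ref{thm:mle}. Otherwise it is at most $R\sigma$ by Lemma~\ref{lem:crude}. With \eqref{eq:support}, this yields
\[
\E_\theta[\rho(\check\theta_n,\theta)]\le C\frac{\sigma^{2s-1}}{\sqrt n}+C\frac{\sigma^3}{\sqrt n}\,,
\]
which proves Theorem~\ref{thm:upper}.

For $s=0$, the sample mean of $\widehat{(Y_i)}_0$ estimates $\hat\theta_0$ with risk at most $\sigma/\sqrt n$. For $s=1$, keep only the frequencies $0$ and $\pm1$, which reduces the problem to $L=3$. Split the sample in two and project the modified MLE onto the ball of radius $c$. (If $n=1$, use the estimator $0$.) The projection does not increase the loss, and makes it at most $2c$. The argument above, with $k=2$ and with $2c$ in place of $R\sigma$, gives the bound $C\sigma^2/\sqrt n$. \qed

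\section{Minimax lower bounds}\label{sec:lower}

We use Le Cam's two-point method. Constants in this section depend only on $c$. The following bound is proved in Appendix~\ref{app:hermite}.

\begin{lemma}\label{lem:kl}
Let $\|\theta\|,\|\phi\|\le c$ and $\sigma\ge1$. If $M_1(\theta)=0$ and $\Delta_m=0$ for all $m<k$, then $D(\dP_\phi\,\|\,\dP_\theta)\le C\sigma^{-2k}\rho(\phi,\theta)^2$.
\end{lemma}

\subsection{Moment matching}

Let $t_0=\frac14\wedge(1-c^{-2})$.

\begin{proposition}\label{prop:pair}
Suppose $c_0\le c/2$ and $0<t\le t_0/(s+1)$. There exist $\theta,\phi\in\cT_s$ with
\[
\frac{ct}{2\pi}\le\rho(\phi,\theta)\le ct\qquad\text{and}\qquad D(\dP_\phi\,\|\,\dP_\theta)\le C\sigma^{-2k_s}t^2\,.
\]
\end{proposition}

\begin{proof}
Fourier coefficients that are not specified are zero. If $s=0$, take $\hat\theta_0=c$. If $s=1$, take $\hat\theta_{\pm1}=c/\sqrt2$. In both cases let $\phi=(1-t)\theta$. Then $\phi\in\cT_s$ by the choice of $t_0$, and $\rho(\phi,\theta)=ct$. For $s=0$ the two laws are Gaussian, with divergence $c^2t^2/(2\sigma^2)$. For $s=1$, apply Lemma~\ref{lem:kl} with $k=2$.

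If $s\ge2$, take
\[
\hat\theta_{\pm(s-1)}=\hat\theta_{\pm s}=\hat\phi_{\pm(s-1)}=\frac c2\,,\qquad\hat\phi_{\pm s}=\frac c2e^{\pm\ii t}\,.
\]
Both signals lie in $\cT_s$, and $\rho(\phi,\theta)\le\|\phi-\theta\|\le ct$. Consider an $m$-tuple of frequencies in $\{\pm(s-1),\pm s\}$ with sum zero. Let $p$ and $q$ be the signed numbers of occurrences of $s-1$ and $s$, so that $p(s-1)+qs=0$. By \eqref{eq:entries}, the entries of $M_m(\phi)$ and $M_m(\theta)$ at this tuple differ by the factor $e^{\ii qt}$. If $q\ne0$, coprimality forces $|q|\ge s-1$ and $|p|\ge s$, so $m\ge2s-1$. Hence Lemma~\ref{lem:kl} applies with $k=2s-1$.

Finally, for $|z|=1$ we have $\|\phi-G_z\theta\|^2=\frac{c^2}2(|e^{\ii t}-z^s|^2+|z^{s-1}-1|^2)$. Comparing both $e^{\ii(s-1)t}$ and $1$ with $z^{s(s-1)}$ gives
\[
\frac{st}\pi\le|e^{\ii(s-1)t}-1|\le(s-1)|e^{\ii t}-z^s|+s|z^{s-1}-1|\le\frac{2s}c\|\phi-G_z\theta\|\,,
\]
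so $\rho(\phi,\theta)\ge ct/(2\pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Apply Proposition~\ref{prop:pair} with $t=t_1(\sigma^{k_s}/\sqrt n\wedge\frac1{s+1})$, where $t_1\le t_0$ is small enough that $nD(\dP_\phi\,\|\,\dP_\theta)\le1/2$. Pinsker's inequality $\mathrm{TV}\le\sqrt{D/2}$ \cite{Tsy09} shows that the laws of the two samples are at total variation distance at most $1/2$. Every estimator satisfies $\rho(T_n,\theta)+\rho(T_n,\phi)\ge\rho(\phi,\theta)$. Integrating against the minimum of the two sample densities yields
\[
\E_\theta[\rho(T_n,\theta)]+\E_\phi[\rho(T_n,\phi)]\ge\frac12\rho(\phi,\theta)\ge\frac{ct}{4\pi}\,,
\]
and the theorem follows. \qed

\appendix

\section{Moment expansions for algebraically structured models}\label{app:hermite}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
If $\|a\|,\|a'\|\le r$, then $\|a^{\otimes m}\|\le r^m$, and telescoping gives $\|a^{\otimes m}-a'^{\otimes m}\|\le mr^{m-1}\|a-a'\|$. Averaging over $G$ proves \eqref{eq:lip}, because $M_m$ is constant on orbits. The bound \eqref{eq:growth} follows from $\|H_m(x)\|\le\E(\|x\|+\|\xi\|)^m$.

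For $a\in\R^L$,
\[
e^{a^\top x-\|a\|^2/2}=\E e^{a^\top(x+\ii\xi)}=\sum_{m\ge0}\frac{\langle a^{\otimes m},H_m(x)\rangle}{m!}\,.
\]
Taking $a=G\phi/\sigma$ and averaging over $G$ gives the first identity in \eqref{eq:hermite}. Now let $\xi'$ be an independent copy of $\xi$. For $y\in\R^L$, the complex variable $y^\top(\xi'+\ii\xi)$ is rotation invariant, so its positive powers have mean zero. Hence
\[
\E\langle y^{\otimes m},H_m(a+\xi')\rangle=\E\big(y^\top a+y^\top(\xi'+\ii\xi)\big)^m=(y^\top a)^m\,.
\]
A symmetric tensor is determined by its inner products with the $y^{\otimes m}$, so $\E H_m(a+\xi')=a^{\otimes m}$. Averaging over $a=G\phi/\sigma$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Let $G'$ be an independent copy of $G$. For any two signals $\phi$ and $\psi$, Gaussian integration gives
\[
\int f_\phi f_\psi\,d\gamma=\E e^{\langle G\phi,G'\psi\rangle/\sigma^2}=\sum_{m\ge0}\frac{\langle M_m(\phi),M_m(\psi)\rangle}{\sigma^{2m}m!}\,.
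\]
Since $M_1(\theta)=0$, Jensen's inequality gives $f_\theta\ge e^{-c^2/2}$. By $\log t\le t-1$ and \eqref{eq:lip},
\[
D(\dP_\phi\,\|\,\dP_\theta)\le\int\frac{(f_\phi-f_\theta)^2}{f_\theta}\,d\gamma\le e^{c^2/2}\sum_{m\ge k}\frac{\|\Delta_m\|^2}{\sigma^{2m}m!}\le\frac{\rho(\phi,\theta)^2}{\sigma^{2k}}\,e^{c^2/2}\sum_{m\ge1}\frac{m^2c^{2m-2}}{m!}\,.\qedhere
\]
\end{proof}

\section{Supplemental materials}\label{app:supp}

\subsection{Comparison with the curvature condition}

Theorem 4 of \cite{BRW} treats general groups under the hypothesis that $D(\dP_\theta\,\|\,\dP_\phi)\ge\kappa\sigma^{-2k}\rho(\phi,\theta)^2$ for all $\phi\in V$ and $\sigma\ge\|\theta\|$. For $k\ge2$ this implies \eqref{eq:stable}, so Theorem~\ref{thm:mle} removes the remainder from that result as well.

To see this, write $\rho=\rho(\phi,\theta)$ and $\eta=\max_{m\le k}\|\Delta_m\|$. If $\|\phi\|>2c$, then $\rho\le\frac32\|\phi\|\le\frac34\|\phi\|^2\le\tr\Delta_2\le\sqrt L\,\eta$. If $\|\phi\|\le2c$ and $\sigma\ge c$, Lemma~\ref{lem:facts} gives $|f_\phi-f_\theta|\le C(\eta+\sigma^{-k-1}\rho)e^{4c\|x\|}$. Combining this with \eqref{eq:logf},
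\[
\kappa\sigma^{-2k}\rho^2\le\int\frac{(f_\phi-f_\theta)^2}{f_\phi}\,d\gamma\le C(\eta+\sigma^{-k-1}\rho)^2\,.
\]
Taking for $\sigma$ a sufficiently large constant yields $\rho\le K\eta$.

\subsection{The cutoff in Theorem~\ref{thm:lower}}\label{app:cutoff}

At the sample size considered below, $\sigma^{k_s}/\sqrt n$ tends to $1$, yet the minimax risk is $O(1/s)$.

\begin{proposition}
Fix $2\le s\le\lfloor L/2\rfloor$ and let $n=\lceil\sigma^{4s-2}\rceil$. Then
\[
\limsup_{\sigma\to\infty}\,\inf_{T_n}\sup_{\theta\in\cT_s}\E_\theta[\rho(T_n,\theta)]\le\frac{\pi c}{s-1}\,.
\]
\end{proposition}

\begin{proof}
We claim that $\rho(\phi,\theta)\le\pi c/(s-1)$ whenever $\theta,\phi\in\cT_s$ have the same moment tensors up to order $2s-2$. Such signals have the same coefficient at frequency $0$ and the same positive support $S$, and $\hat\phi_j=w_j\hat\theta_j$ with $|w_j|=1$ for $j\in S$. There are three cases.
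\begin{itemize}
\item If $\{s-1,s\}\not\subset S$, Proposition~\ref{prop:invert} with $k=2s-2$ gives $\rho(\phi,\theta)=0$.
\item If $S=\{s-1,s\}$, shift $\phi$ so that $w_{s-1}=1$. A further shift by a root of unity of order dividing $s-1$ achieves $|w_s-1|\le\pi/(s-1)$, which gives the claim.
\item Otherwise, shift $\phi$ so that $w_{s-1}=w_s=w$. For each $j\in S$ with $j\le s-2$, the relations
\[
j+j(s-1)-js=0\,,\qquad j-(s-j)(s-1)+(s-j-1)s=0
\]
describe tuples with sum zero, of lengths $2j+1$ and $2(s-j)$. Both lengths are at most $2s-2$, so \eqref{eq:entries} gives $w_j=1$ and $w_j=w$. Hence $\rho(\phi,\theta)=0$.
\end{itemize}

By \eqref{eq:hermite}, $\sigma^mP_nH_m$ is an unbiased estimator of $M_m(\theta)$. For $m\le2s-2$ its mean squared error is $O(\sigma^{2m}/n)=O(\sigma^{-2})$, uniformly over $\cT_s$. Let $T_n$ minimize $\max_{m\le2s-2}\|M_m(\phi)-\sigma^mP_nH_m\|$ over the compact set $\cT_s$. Then $\max_{m\le2s-2}\|\Delta_m(T_n)\|\to0$ in probability, uniformly in $\theta$. By the claim and compactness, for every $\varepsilon>0$ we have $\rho(T_n,\theta)\le\pi c/(s-1)+\varepsilon$ with probability tending to one uniformly. The loss is at most $2c$, so the result follows.
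\end{proof}

\end{document}
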